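\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\He}{\mathbf{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{Im}

\title[Strichartz estimates for higher-order Schr\"odinger equations]
{A short proof of the uniform Strichartz estimates for higher-order
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Kwak and Yang proved global Strichartz estimates, uniform in the speed of
light, for the Taylor truncations of the pseudo-relativistic Schr\"odinger
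equation. We give a short proof of both of their main theorems. For an odd
truncation the phase is a convex polynomial, and one rotation of the contour
bounds the kernel by a Gaussian integral. For an even truncation, polar
coordinates reduce the problem to van der Corput's lemma, and we also obtain the
endpoint $r=\infty$. Neither proof uses a dyadic decomposition or
multi-dimensional stationary phase.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A free particle of mass $m>0$ with relativistic kinetic energy is modeled by
\begin{equation}\tag{pLS}
i\hbar\partial_t\psi=\big(\sqrt{m^2c^4-c^2\hbar^2\Delta}-mc^2\big)\psi,
\qquad \psi:\R\times\R^d\to\C,
\end{equation}
where $c$ is the speed of light and $\hbar$ is the reduced Planck constant. To
avoid the non-local operator, Carles and Moulay \cite{CM} kept only the first
$J$ terms of the binomial series of the square root. This leads to
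\begin{equation}\tag{hLS}\label{hLS}
i\hbar\partial_t\psi=\mathcal H_J^{(c)}\psi,
\end{equation}
with
\[
\boxed{\quad \mathcal H_J^{(c)}
=mc^2\sum_{j=1}^J\binom{1/2}{j}\Big(-\frac{\hbar^2\Delta}{m^2c^2}\Big)^j.\quad}
\]
We write $S_c(t)=e^{-it\mathcal H_J^{(c)}/\hbar}$ for the flow of \eqref{hLS}.

Carles, Lucha and Moulay \cite{CLM} studied this equation with Strichartz
estimates that are local in time. Hong, Kwak and Yang \cite{HKY} obtained
estimates that are global in time and uniform in $c$, and applied them to
Hartree--Fock approximation and to small data scattering. The purpose of this
note is to simplify the proof of these linear estimates.

\subsection{Strichartz estimates}

The range of exponents depends on the parity of $J$. As in \cite{HKY}, a pair
$(q,r)$ is \textit{odd-admissible} when
\[
2\le q,r\le\infty,\qquad \frac2q+\frac dr=\frac d2,\qquad
(q,r,d)\ne(2,\infty,2).
\]

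\begin{theorem}[Odd case, {\cite[Theorem 1.1]{HKY}}]\label{thm:odd}
Suppose that $J$ is odd and that $(q,r)$ and $(\tilde q,\tilde r)$ are
odd-admissible. Then, for all $c,m,\hbar>0$,
\begin{align}
\|S_c(t)\psi_0\|_{L^q_tL^r_x}
&\le A\Big(\frac m\hbar\Big)^{\frac1q}\|\psi_0\|_{L^2},\label{hom}\\
\Big\|\int_0^tS_c(t-\tau)F(\tau)\,d\tau\Big\|_{L^q_tL^r_x}
&\le A^2\Big(\frac m\hbar\Big)^{\frac1q+\frac1{\tilde q}}
\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.\label{inhom}
\end{align}
The constant $A$ depends only on $d$ and $J$ and, if $d=2$, on the two pairs.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{HKY} the flow $S_c(t)$ is denoted by
$e^{-it\mathcal H_J^{(c)}}$, and the power of $m/\hbar$ in \eqref{inhom} is
printed as $2/q$. The power above is the one forced by scaling. For fixed $m$
and $\hbar$, the two versions differ by a factor independent of $c$.
\item For $d=2$, dependence on the pair is unavoidable, already when $J=1$.
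Otherwise Fatou's lemma would give the $L^2_tL^\infty_x$ estimate, which is
false \cite{MS}.
\end{enumerate}
\end{remark}

Next, a pair with $2\le q,r\le\infty$ is \textit{even-admissible} when
\[
\frac3q+\frac1r=\frac12\quad(d=1),\qquad\qquad
\frac2q+\frac1r=\frac12\quad(d\ge2).
\]

\begin{theorem}[Even case, {\cite[Theorem 1.4]{HKY}} for $r<\infty$]
\label{thm:even}
Suppose that $J$ is even. There is a constant $A$, depending only on $d$ and
$J$, such that for all even-admissible $(q,r)$ and all $c,m,\hbar>0$,
\begin{equation}\label{even}
\|S_c(t)\psi_0\|_{L^q_tL^r_x}
\le A\Big(\frac m\hbar\Big)^{\frac1q}\|\psi_0\|_{\dot H^s},\qquad
s=\begin{cases}1/q,& d=1,\\ 2(d-1)/q,& d\ge2.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The value $r=\infty$ is excluded in \cite{HKY}, where the proof relies on the
Littlewood--Paley inequality. Here it is proved first, and the other pairs
follow from it.
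\end{remark}

\subsection{Earlier proofs and the present one}

In \cite{HKY}, the Hessian of the symbol is estimated through its explicit
coefficients, and stationary phase is applied on dyadic shells while tracking
$c$. For even $J$, the argument also locates two spheres on which the Hessian
degenerates, and bounds minors near each of them using an angular partition of
unity.

Once $c$ is scaled away, the decay needed for odd $J$ also follows by summing
the dyadic estimates of Guo, Peng and Wang \cite[Theorem 1]{GPW}. These are
proved by Bessel asymptotics and repeated integration by parts. For more general
symbols, kernel bounds based on stationary phase and frequency decompositions
can be found in \cite{KPV,KAY,HHZ}. We use none of these results.

For odd $J$, our observation is that the kernel can be treated like a Fresnel
integral. If $\Phi$ is a uniformly convex polynomial with minimum at $\xi_0$,
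then $e^{i\Phi}$ has Gaussian decay on the \emph{whole} contour
$\xi_0+(1+i\ep)\R^d$, for an $\ep>0$ depending only on the degree. Contour
deformation is of course classical; see \cite{PW} for analytic phases in several
variables. The idea of controlling the derivatives of a convex polynomial along
rays, with constants depending only on the degree, comes from Bruna, Nagel and
Wainger \cite{BNW}. We do not know of an earlier proof of the dispersive
estimate that combines the two in this way.

For even $J$, we start from $r=\infty$ and use a weighted $TT^*$ argument, as is
done in \cite{KPV}, and in \cite[Section 2]{GLNY} for the symbols $|\xi|^a$. The
point here is that, for $d\ge2$, the weight is exactly the reciprocal of the
polar Jacobian. What remains is a one-dimensional integral with amplitude $1$.
Near the only inflection point of the radial symbol, we compare $|x|$ with $|t|$
as in \cite{GPW} when $d\ge 2$, and use the third derivative as in \cite{HKY}
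when $d=1$.

\subsection{Organization}

Section \ref{sec:pre} lists the standard tools, removes $c$, and records two
sign properties of the symbol. Theorems \ref{thm:odd} and \ref{thm:even} are
proved in Sections \ref{sec:odd} and \ref{sec:even}, which are independent of
each other.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Mixed norms are taken over $\R\times\R^d$, and
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Hessian matrix of $\Phi$ is
$\He(\Phi)$. Constants implicit in $\ls$ depend only on $d$ and $J$. We put
\[
\omega(\rho)=\sum_{j=1}^J\binom{1/2}{j}\rho^{2j},\qquad
\Omega(\xi)=\omega(|\xi|),
\]
and let $U(t)$ be the Fourier multiplier with symbol $e^{-it\Omega(\xi)}$. Thus
$\Omega$ is a polynomial of degree $2J$, and $U$ is the flow of \eqref{hLS} for
$c=m=\hbar=1$.

\subsection{Standard tools}

Apart from the Hardy--Littlewood--Sobolev inequality and complex interpolation,
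we quote only the following two results.

\begin{lemma}[Keel--Tao, {\cite[Theorem 1.2]{KT}}]\label{lem:KT}
Let $V(t)$ be a unitary group on $L^2(\R^d)$ with
$\|V(t)f\|_{L^\infty}\le C_0|t|^{-d/2}\|f\|_{L^1}$ for $t\neq0$. Then, for
odd-admissible $(q,r)$ and $(\tilde q,\tilde r)$,
\[
\|V(t)f\|_{L^q_tL^r_x}\le C\|f\|_{L^2},\qquad
\Big\|\int_{\tau<t}V(t-\tau)F(\tau)\,d\tau\Big\|_{L^q_tL^r_x}
\le C\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x},
\]
where $C$ depends only on $C_0$, $d$ and the pairs.
\end{lemma}

\begin{lemma}[Van der Corput, {\cite[Chapter VIII, \S1.2]{Stein}}]\label{lem:vdC}
Let $k\ge1$, and let $\phi$ and $w$ be real and smooth on a compact interval
$L$. Assume that $w$ is monotone and $|\phi^{(k)}|\ge\lambda>0$ on $L$. If
$k=1$, assume also that $\phi'$ is monotone. Then
\[
\Big|\int_Le^{i\phi}w\Big|\le C_k\lambda^{-1/k}\max_L|w|.
\]
\end{lemma}

A familiar consequence is that, for $d\ge2$,
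\begin{equation}\label{sphere}
\Big|\int_{\Sph^{d-1}}e^{iy\cdot\theta}\,d\theta\Big|
=C_d\Big|\int_0^\pi e^{i|y|\cos\gamma}\sin^{d-2}\gamma\,d\gamma\Big|
\ls|y|^{-1/2}.
\end{equation}
This is trivial for $|y|\le1$. For $|y|>1$, cut $[0,\pi]$ into four equal parts,
and take $k=2$ on the outer two and $k=1$ on the inner two.

\subsection{Scaling}

Let $\mu=mc/\hbar$ and $\nu=mc^2/\hbar=(\hbar/m)\mu^2$. The symbol of $S_c(t)$
is $e^{-i\nu t\Omega(\xi/\mu)}$. Hence $\psi_0(x)=f(\mu x)$ evolves into
$(U(\nu t)f)(\mu x)$, and
\[
\frac{\|S_c(t)\psi_0\|_{L^q_tL^r_x}}{\|\psi_0\|_{\dot H^s}}
=\Big(\frac m\hbar\Big)^{\frac1q}\mu^{\frac d2-\frac dr-\frac2q-s}\,
\frac{\|U(t)f\|_{L^q_tL^r_x}}{\|f\|_{\dot H^s}}.
\]
The exponent of $\mu$ is zero both in \eqref{hom}, where $s=0$, and in
\eqref{even}. Likewise, replacing $F(t,x)$ by $F(\nu t,\mu x)$ shows that the
norm of the operator in \eqref{inhom} is that of its counterpart for $U$,
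multiplied by
\[
\nu^{-\frac1q-\frac1{\tilde q}}\mu^{d-\frac dr-\frac d{\tilde r}}
=\Big(\frac m\hbar\Big)^{\frac1q+\frac1{\tilde q}}.
\]
It therefore suffices to prove both theorems for $c=m=\hbar=1$.

\subsection{Derivatives of the symbol}

\begin{lemma}\label{lem:symbol}
There is $\kappa=\kappa(J)>0$ such that, for all $\rho\ge0$,
\[
\omega''(\rho)\ge\kappa\quad\text{if $J$ is odd},\qquad\qquad
\omega'''(\rho)\le-\kappa\rho\quad\text{if $J$ is even}.
\]
\end{lemma}

\begin{proof}
For $\gamma>0$, let $T_{\gamma,n}(u)=\sum_{j=0}^{n-1}\binom{-\gamma}{j}u^j$. If
$u\ge0$, Taylor's formula gives $u_*\in[0,u]$ with
\[
(1+u)^{-\gamma}-T_{\gamma,n}(u)=\binom{-\gamma}{n}(1+u_*)^{-\gamma-n}u^n.
\]
For odd $n$ the right side is at most zero, so $T_{\gamma,n}>0$ on $[0,\infty)$.
Being a polynomial, $T_{\gamma,n}$ then has a positive lower bound there. Since
$\omega$ is the Taylor polynomial of degree $2J$ of $\sqrt{1+\rho^2}-1$, we have
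\[
\omega''(\rho)=T_{3/2,\,J}(\rho^2),\qquad
\omega'''(\rho)=-3\rho\,T_{5/2,\,J-1}(\rho^2),
\]
and both claims follow.
\end{proof}

\section{Strichartz estimates: Odd case}\label{sec:odd}

\subsection{Rotation of the contour}

We begin with a property of polynomials in one variable.

\begin{lemma}\label{lem:rot}
For each $n\ge2$ there is $\ep=\ep(n)\in(0,1)$ with the following property. If a
real polynomial $p$ of degree at most $n$ is convex on $[0,1]$ and $p'(0)=0$,
then
\[
\im p(1+iy)\ge\tfrac12\,y\,p'(1)\qquad\text{for }0\le y\le\ep.
\]
\end{lemma}

\begin{proof}
All norms on the space of polynomials of degree less than $n$ are equivalent,
and $0\le p'\le p'(1)$ on $[0,1]$. So there is $M=M(n)\ge1$ with
\[
\sum_{k=1}^n|p^{(k)}(1)|\le M\max_{[0,1]}|p'|=Mp'(1).
\]
In the Taylor expansion of $p(1+iy)$ about $1$, the terms of even order are
real. Hence $\im p(1+iy)\ge(y-My^3)\,p'(1)$ for $0\le y\le1$. Take
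$\ep=(2M)^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:rot}
Let $\Phi$ be a real polynomial on $\R^d$ of degree at most $n$, with
$\He(\Phi)\ge\lambda\,\Id$ everywhere for some $\lambda>0$. Then, with
$\ep=\ep(n)$,
\[
\Big|\int_{\R^d}e^{i\Phi(\xi)-\delta|\xi|^2}\,d\xi\Big|
\le\Big(\frac{8\pi}{\ep\lambda}\Big)^{d/2}
\qquad\text{for }0<\delta\le\frac\lambda4.
\]
\end{proposition}

\begin{proof}
By uniform convexity, $\Phi$ attains its minimum at some $\xi_0$. For
$\eta\in\R^d$, the polynomial $p(\rho)=\Phi(\xi_0+\rho\eta)$ satisfies $p'(0)=0$
and $p''\ge\lambda|\eta|^2$, so $p'(1)\ge\lambda|\eta|^2$. Let
$G(\zeta)=e^{i\Phi(\zeta)-\delta\sum_j\zeta_j^2}$ for $\zeta\in\C^d$, and let
$z=1+iy$ with $0\le y\le\ep$. Lemma \ref{lem:rot} and the inequality
$\delta y^2\le\lambda y/4$ give
\begin{equation}\label{gauss}
\begin{aligned}
|G(\xi_0+z\eta)|
&=\exp\big(-\im p(z)+\delta y^2|\eta|^2-\delta|\xi_0+\eta|^2\big)\\
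&\le\exp\big(-\tfrac14\lambda y|\eta|^2-\delta|\xi_0+\eta|^2\big).
\end{aligned}
\end{equation}
Consider
\[
\mathcal I(y)=z^d\int_{\R^d}G(\xi_0+z\eta)\,d\eta.
\]
The derivatives of $G$ are polynomial multiples of $G$. By \eqref{gauss}, they
decay like a Gaussian in $\eta$, uniformly in $y\in[0,\ep]$. We may thus
differentiate under the integral sign, and
\[
\mathcal I'(y)=iz^{d-1}\int_{\R^d}
\operatorname{div}_\eta\big(\eta\,G(\xi_0+z\eta)\big)\,d\eta=0.
\]
The integral to be estimated is $\mathcal I(0)$. Using \eqref{gauss} again,
\[
|\mathcal I(0)|=|\mathcal I(\ep)|
\le2^{d/2}\int_{\R^d}e^{-\lambda\ep|\eta|^2/4}\,d\eta
=\Big(\frac{8\pi}{\ep\lambda}\Big)^{d/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}

For $|\xi|=\rho>0$, the eigenvalues of $\He(\Omega)(\xi)$ are $\omega''(\rho)$
in the radial direction and $\omega'(\rho)/\rho=\rho^{-1}\int_0^\rho\omega''$ in
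the tangential ones. By Lemma \ref{lem:symbol} and continuity at the origin,
$\He(\Omega)\ge\kappa\,\Id$ on $\R^d$.

The operator $e^{\delta\Delta}U(t)$ is convolution with
\[
(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi-t\Omega(\xi))-\delta|\xi|^2}\,d\xi.
\]
Apply Proposition \ref{prop:rot}, with $n=2J$ and $\lambda=\kappa|t|$, to this
integral if $t<0$ and to its complex conjugate if $t>0$. The kernel is then
$\ls|t|^{-d/2}$, uniformly in $x$ and in $0<\delta\le\kappa|t|/4$. For
$f\in L^1\cap L^2$ we have $e^{\delta\Delta}U(t)f\to U(t)f$ in $L^2$ as
$\delta\to0$, and therefore
\[
\|U(t)f\|_{L^\infty}\ls|t|^{-d/2}\|f\|_{L^1}.
\]
Lemma \ref{lem:KT} now gives \eqref{hom}. Applied to $U(\pm t)$ and
$\mathbf 1_{\tau>0}F(\pm\tau)$, it gives \eqref{inhom} on the half-lines
$\pm t>0$.

Finally, if $d\ne2$, the admissible points $(1/q,1/r)$ form a closed segment.
H\"older's inequality bounds each $L^q_tL^r_x$ norm by the larger of the two
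norms at its ends. We apply this to $U(t)f$, to the Duhamel operator and to its
adjoint, and conclude that one constant $A$ works for all pairs. \qed

\section{Strichartz estimates: Even case}\label{sec:even}

Let $J$ be even. By Lemma \ref{lem:symbol}, $\omega''$ decreases strictly on
$[0,\infty)$ from $1$ to $-\infty$. So it has a single positive zero $\rho_0$,
and $\omega'(\rho_0)=\int_0^{\rho_0}\omega''>0$. Fix $I=[a,b]$ with
$0<a<\rho_0<b$, so short that $\omega'>0$ on $I$. After decreasing $\kappa$, we
have
\begin{equation}\label{I}
|\omega''|\ge\kappa\ \text{ on }[0,\infty)\setminus I,\qquad\qquad
\omega'\ge\kappa\ \text{ and }\ |\omega'''|\ge\kappa\ \text{ on }I.
\end{equation}
The values of $q$ and $s$ in \eqref{even} at $r=\infty$ are
\[
(q_*,s_*)=\big(6,\tfrac16\big)\ \text{ for }d=1,\qquad\qquad
(q_*,s_*)=\big(4,\tfrac{d-1}2\big)\ \text{ for }d\ge2.
\]

\subsection{Dispersive estimate}

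\begin{proposition}\label{prop:even}
Uniformly in $R>0$, $x\in\R^d$ and $t\ne0$, the kernel
\[
K_R(t,x)=\int_{|\xi|\le R}e^{i(x\cdot\xi-t\Omega(\xi))}|\xi|^{-2s_*}\,d\xi
\]
satisfies $|K_R(t,x)|\ls|t|^{-2/q_*}$.
\end{proposition}

\begin{proof}
For a unit vector $\theta$, let
$\phi_\theta(\rho)=\rho\,x\cdot\theta-t\omega(\rho)$, so that
$\phi_\theta^{(k)}=-t\omega^{(k)}$ for $k\ge2$. We use \eqref{I} throughout.

\smallskip
\textit{Case $d\ge2$.} The weight cancels the Jacobian $\rho^{d-1}$, and
\[
K_R(t,x)=\int_{\Sph^{d-1}}\int_0^Re^{i\phi_\theta(\rho)}\,d\rho\,d\theta.
\]
The set $[0,R]\setminus I$ consists of at most two intervals. By Lemma
\ref{lem:vdC} with $k=2$, they contribute $\ls|t|^{-1/2}$. It remains to treat
$\rho\in I\cap[0,R]$.

If $|x|\ge\kappa|t|/2$, integrate in $\theta$ first. By \eqref{sphere}, the
contribution is $\ls(a|x|)^{-1/2}\ls|t|^{-1/2}$.

If $|x|<\kappa|t|/2$, then $|\phi_\theta'|\ge\kappa|t|/2$ on $I$, and
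$\phi_\theta'$ is monotone on each side of $\rho_0$. By Lemma \ref{lem:vdC} with
$k=1$ and the trivial bound, the contribution is
$\ls\min(1,|t|^{-1})\le|t|^{-1/2}$.

\smallskip
\textit{Case $d=1$.} Now
\[
K_R(t,x)=\sum_{\theta=\pm1}\int_0^Re^{i\phi_\theta(\rho)}\rho^{-1/3}\,d\rho.
\]
The range $\rho\le|t|^{-1/2}$ contributes $\ls|t|^{-1/3}$ by taking absolute
values. On the rest, apply Lemma \ref{lem:vdC} with $w=\rho^{-1/3}$. Outside $I$
we take $k=2$ and use $w\le|t|^{1/6}$. Inside $I$ we take $k=3$ and use
$w\le a^{-1/3}$. Both bounds are $\ls|t|^{-1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:even}}

For $F\in C_c^\infty(\R\times\R^d)$, set
\[
\mathcal RF(\xi)=\iint e^{-i(x\cdot\xi-t\Omega(\xi))}F(t,x)\,dx\,dt.
\]
Minkowski's inequality and Plancherel's theorem give
\begin{equation}\label{end0}
\|\mathcal RF\|_{L^2}\ls\|F\|_{L^1_tL^2_x}.
\end{equation}
Next, we expand the square and use Proposition \ref{prop:even}, followed by the
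Hardy--Littlewood--Sobolev inequality in time, which applies because
$0<2/q_*<1$:
\begin{align*}
\int_{|\xi|\le R}\frac{|\mathcal RF(\xi)|^2}{|\xi|^{2s_*}}\,d\xi
&=\iiiint K_R(t-\tau,x-y)\,\overline{F(t,x)}\,F(\tau,y)\,dx\,dy\,dt\,d\tau\\
&\ls\iint\frac{\|F(t)\|_{L^1}\|F(\tau)\|_{L^1}}{|t-\tau|^{2/q_*}}\,dt\,d\tau
\ls\|F\|_{L^{q_*'}_tL^1_x}^2.
\end{align*}
Letting $R\to\infty$, we obtain
\begin{equation}\label{end1}
\big\||\xi|^{-s_*}\mathcal RF\big\|_{L^2}\ls\|F\|_{L^{q_*'}_tL^1_x}.
\end{equation}

The triples $(q,r,s)$ in Theorem \ref{thm:even} are exactly those with
\[
\frac1q=\frac\beta{q_*},\qquad\frac1r=\frac{1-\beta}2,\qquad s=\beta s_*,
\qquad 0\le\beta\le1.
\]
For $0<\beta<1$, the complex interpolation spaces are
\[
\big[L^1_tL^2_x,\,L^{q_*'}_tL^1_x\big]_\beta=L^{q'}_tL^{r'}_x,\qquad
\big[L^2(d\xi),\,L^2(|\xi|^{-2s_*}d\xi)\big]_\beta=L^2(|\xi|^{-2s}d\xi),
\]
with equal norms \cite[Theorems 5.1.1, 5.1.2 and 5.5.3]{BL}. Hence \eqref{end0}
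and \eqref{end1} yield
$\||\xi|^{-s}\mathcal RF\|_{L^2}\ls\|F\|_{L^{q'}_tL^{r'}_x}$, with a constant
independent of $\beta\in[0,1]$. For a Schwartz function $f$, the Cauchy--Schwarz
inequality now gives
\[
\Big|\iint U(t)f\;\overline F\,dx\,dt\Big|
=(2\pi)^{-d}\Big|\int\widehat f\;\overline{\mathcal RF}\,d\xi\Big|
\ls\|f\|_{\dot H^s}\|F\|_{L^{q'}_tL^{r'}_x}.
\]
Taking the supremum over $F$ proves \eqref{even} for Schwartz data. These are
dense in $\dot H^s$, as $0\le s<d/2$, and the proof is complete. \qed

\end{document}
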